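\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}
\oddsidemargin=\evensidemargin

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\begin{document}
\title[Powerfully solvable groups]{Growth and composition factors of powerfully solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an asymptotic formula, with exponentially small relative error, for the number of powerfully solvable groups of order $p^{n}$. No restriction is placed on the exponent. We also extend the notion of a powerful composition series to all powerful $p$-groups and determine exactly the types for which the Jordan-H\"older theorem holds.
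\end{abstract}

\section{Introduction}

Throughout, $p$ denotes an odd prime and groups are counted up to isomorphism.

A subgroup $H$ of a finite $p$-group $G$ is {\it powerfully embedded} if $[H,G]\leq H^{p}$, and $G$ is {\it powerful} if this holds for $H=G$ \cite{LM}. A powerful group has a {\it basis}, that is, a generating set of non-trivial elements whose orders multiply to $|G|$. The number $m_{i}$ of basis elements of order $p^{i}$ depends only on $G$, and we call $(1^{m_{1}},2^{m_{2}},\ldots)$ the {\it type} of $G$. The following notion is due to de las Heras and Traustason \cite{HT}.

{\bf Definition}. A finite $p$-group $G$ is {\it powerfully solvable} if it has a chain of subgroups $G=G_{0}\geq G_{1}\geq\cdots\geq G_{m}=1$ with $[G_{i},G_{i}]\leq G_{i+1}^{p}$ for all $i<m$.

In \cite[Theorem 5.1]{HT} it is shown that there are $p^{\alpha n^{3}+o(n^{3})}$ powerfully solvable groups of order $p^{n}$ and exponent $p^{2}$, where $\alpha=(\sqrt{2}-1)/6$. The argument follows that of Traustason and Williams \cite{TW} for powerfully nilpotent groups. In \cite[Theorem 6.9]{HT} a Jordan-H\"older theorem is proved for the class ${\mathcal P}$ of powerful groups of type $(2,\ldots,2)$. In this paper we remove the restriction on the type from the first result, replace it by an asymptotic formula, and find the exact range of the second.

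Let $S(n)$ be the number of all powerfully solvable groups of order $p^{n}$, and put
$$T(x,y)=\frac{p^{E(x,y)}}{(p-1)^{x}},\qquad E(x,y)=x\binom{x+y}{2}-\binom{x+1}{3}-\binom{x}{2}-y^{2}-(y-x+1).$$
Theorem \ref{growth} states that
$$S(n)=\bigl(1+O(p^{-cn})\bigr)\,\frac{\sigma}{\eta}\sum_{0\leq x\leq n/2}T(x,n-2x).$$
Here $\eta=\prod_{i\geq 1}(1-p^{-i})$, and $\sigma\in[\eta,1]$ is given by an explicit recurrence in Lemma \ref{alg}. In particular
$$\log_{p}S(n)=\frac{\sqrt{2}-1}{6}\,n^{3}-\frac{14-9\sqrt{2}}{4}\,n^{2}+O(n).$$
Here and below $c$ stands for a positive absolute constant that may change from line to line. All implied constants, and all thresholds for being large, are independent of $p$.

For the class of all $p$-groups, estimates of this precision were obtained recently. Bl\"aser, Li, Qiao and Rogovskyy \cite{BLQR} found the quadratic term for groups of Frattini class $2$, Li and Qiao \cite{LQ} found it for all $p$-groups, and Su and Xia \cite{SX} gave an asymptotic formula. These results do not determine $S(n)$, as the powerfully solvable groups make up a proportion at most $p^{-cn^{3}}$ of the groups of order $p^{n}$. Like these authors we count orbits on bilinear maps, a method that goes back to Higman \cite{Hi}, and Lemma \ref{rigid} is a variant of the stabiliser estimates in \cite{BLQR} and \cite[Section 3]{SX}. The new difficulty is that a typical powerfully solvable group is powerfully solvable in exponentially many ways, and their number has to be found exactly. It is the factor $p^{y-x+1}$ in the denominator of $T(x,y)$.

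The paper is organised as follows. In Section 2 we describe powerful groups by linear data, extending the correspondence in \cite{HT} between ${\mathcal P}$ and alternating algebras. Section 3 contains three counting results for these data. In Section 4 we prove the formula for $S(n)$ and also count the powerfully simple groups. In Section 5 we define composition series for an arbitrary powerful group. We show that the Jordan-H\"older theorem holds for all groups of a given type if and only if $m_{1}=0$ or $m_{2}+\cdots+m_{r}\leq 2$, where $r\geq 1$ is least with $m_{r+1}=0$.

\section{Presentations}

Let $G$ be powerful. We use the following standard facts \cite{LM}, \cite[Chapter 2]{DDMS}. We have $\Phi(G)=G^{p}$ and $(G^{p^{i}})^{p}=G^{p^{i+1}}$. If $a_{1},\ldots,a_{d}$ generate $G$, then $G^{p^{i}}=\langle a_{1}^{p^{i}}\rangle\cdots\langle a_{d}^{p^{i}}\rangle$ for all $i\geq 0$. Also $[G^{p^{i}},G^{p^{j}}]\leq G^{p^{i+j+1}}$ by Shalev's Interchange Lemma \cite{Sh}. From \cite{FA} we need that $\Omega_{i}(G)$ has exponent at most $p^{i}$ and order $|G:G^{p^{i}}|$.

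With respect to a basis, every element thus has a unique normal form $a_{1}^{l_{1}}\cdots a_{d}^{l_{d}}$. Comparing cardinalities, we see that it lies in $\Omega_{i}(G)$ if and only if each factor $a_{k}^{l_{k}}$ does. The orders of the $a_{i}$ and the normal forms of the $[a_{i},a_{j}]$ determine $G$. Indeed, if $G'$ has a basis $(a_{i}')$ with the same data, then the pairs $(a_{i},a_{i}')$ generate a powerful subgroup of $G\times G'$. It has order at most $|G|$ and maps onto both factors.

Put $V=G/G^{p}$ and $W=G^{p}/G^{p^{2}}$. Taking $p$th powers gives a linear surjection $\pi:V\to W$, and commutation gives an alternating bilinear map $\beta:V\times V\to W$. Let $V_{i}$ be the image of $\Omega_{i}(G)$ in $V$. Then $K=\ker\pi$ equals $V_{1}$. As a commutator with an element of $\Omega_{i}(G)$ lies in $\Omega_{i}(G)\cap G^{p}$, its normal form shows that
\begin{equation}\label{filt}
\beta(V_{i},V)\leq\pi(V_{i+1}).
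\end{equation}

By a {\it complement} we mean a subspace $U$ with $V=K\oplus U$. It becomes an alternating algebra under the product $uv=(\pi|_{U})^{-1}\beta(u,v)$. We call it {\it solvable} if the series $U\geq U^{2}\geq (U^{2})^{2}\geq\cdots$ reaches $0$. For any chain of subspaces $X_{i}$ of $V$, extending bases from the bottom upwards gives a complement $U$ with $\pi(U\cap X_{i})=\pi(X_{i})$ for all $i$. We say that $U$ is {\it adapted} to the chain.

\begin{lemm}\label{crit}
A powerful group is powerfully solvable if and only if it has a solvable complement.
\end{lemm}

\pf The images $X_{i}\leq V$ of the terms of a chain as in the definition satisfy $\beta(X_{i},X_{i})\leq\pi(X_{i+1})$. An adapted complement is then solvable.

Conversely, let $H_{0}\geq\cdots\geq H_{m}=G^{p}$ be the preimages in $G$ of the terms of the derived series of a solvable complement. Each $H_{i}^{p}$ contains $G^{p^{2}}$, so $[H_{i},H_{i}]\leq H_{i+1}^{p}$. Also $[G,G]\leq G^{p}=H_{0}^{p}$. Hence $G\geq H_{0}\geq\cdots\geq G^{p}\geq G^{p^{2}}\geq\cdots\geq 1$ is a chain of the required kind. $\Box$

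Now fix a type. Let $y$ be the number of basis elements of order $p$, let $x$ be the number of larger order, and let $z$ be the number of order at least $p^{3}$. Let $p^{t}=|G^{p^{2}}|$ and put
$$d=x+y,\qquad \Delta=\binom{d}{2}-\binom{x}{2}.$$
Thus $|G|=p^{y+2x+t}$ and $z\leq t$.

Write $V=\F_{p}^{d}=K\oplus U$, where $K$ is spanned by the first $y$ standard vectors and $U$ by the others, and let $W=V/K$. A basis of $G$, listed by increasing order, identifies the spaces attached to $G$ with these. It therefore gives an element $\beta$ of the space $\Alt(V,W)$ of alternating maps. Let $W_{1}\leq W$ be spanned by the vectors that correspond to the basis elements of order $p^{2}$, so that $\dim W_{1}=x-z$. By (\ref{filt}), $\beta$ lies in
$$\Y=\{\beta\in\Alt(V,W):\ \beta(K,V)\leq W_{1}\}.$$
The stabiliser $P$ of $K$ in $\GL(V)$ acts on $W$ and on $\Alt(V,W)$. Let $R$ be the kernel of its action on $W$. Both $P$ and $R$ are transitive on complements.

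\begin{lemm}\label{pres}
{\rm (a)} The powerful groups of type $(1^{y},2^{x})$ correspond bijectively to the orbits of $P$ on $\Alt(V,W)$.

{\rm (b)} For any type, the set of maps $\beta$ that come from a given group is $R$-invariant. A given $\beta$ comes from at most $p^{z\Delta+t\binom{x}{2}}$ groups.
\end{lemm}

\pf (a) Here $G^{p^{2}}=1$, so $\beta$ determines the commutator relations. Moreover any lift of a basis of $V$ that begins with a basis of $K$ is a basis of $G$. So each group gives exactly one orbit, and the orbit determines the group.

Given $\beta$, take the additive group $A=C_{p}^{y}\times C_{p^{2}}^{x}$ and identify $V$ with $A/pA$ and $W$ with $pA$. Baer's formula $a\cdot b=a+b+\frac{1}{2}\beta(\bar{a},\bar{b})$ defines a group in which $a^{p}=pa$ and the commutator map is $\beta$.

(b) An element of $R$ adds a vector of $K$ to each standard vector. Lift these vectors to elements $c_{i}\in\Omega_{1}(G)$. The elements $a_{i}c_{i}$ generate $G$, and $o(a_{i}c_{i})\leq o(a_{i})$ by the bound on the exponent of the subgroups $\Omega_{j}(G)$. The product of their orders is at least $|G|$, so they form a basis with the same orders. This proves the invariance.

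The map $\beta$ determines the exponents in the normal form of $[a_{i},a_{j}]$ modulo $p^{2}$, which leaves at most $p^{t}$ possibilities. For the $\Delta$ pairs in which $a_{i}$ or $a_{j}$ has order $p$, the commutator lies in $\Omega_{1}(G)$, which leaves at most $p^{z}$. $\Box$

\section{Alternating algebras}

We first count solvable algebras. Let $[x]!=\prod_{i=1}^{x}\frac{p^{i}-1}{p-1}$ be the number of complete flags in $\F_{p}^{x}$, and let $q(x)=1^{2}+\cdots+(x-1)^{2}$. Write the number of solvable alternating products on $\F_{p}^{x}$ as
$$N_{x}=\sigma_{x}\,[x]!\,p^{q(x)}.$$
Notice that $\eta\geq 1-\frac{1}{p-1}\geq\frac{1}{2}$.

\begin{lemm}\label{alg}
We have $\eta\leq\sigma_{x}\leq 1$ and $\sigma_{0}=1$. For $x\geq 1$,
$$\sigma_{x}=\sum_{k=1}^{x}(-1)^{k-1}\frac{p^{\binom{k}{2}-\varepsilon(x,k)}}{[k]!}\,\sigma_{x-k},\qquad\mbox{where }\ \varepsilon(x,k)=\sum_{i=0}^{k-1}i(x-k+i).$$
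The limit $\sigma=\lim\sigma_{x}$ exists, and $\sigma_{x}=\sigma+O(p^{-x})$.
\end{lemm}

\pf An algebra $U$ is solvable if and only if it has a complete flag $U=U_{0}>\cdots>U_{x}=0$ with $U_{i}^{2}\leq U_{i+1}$ for all $i$. We call such a flag {\it solvable}. If $U_{i}=\langle b_{i+1},\ldots,b_{x}\rangle$, the condition is that $b_{i}b_{j}\in U_{i}$ for $i<j$. It holds for $p^{q(x)}$ products, and so $\sigma_{x}\leq 1$.

A proportion $\prod_{k=1}^{x-1}(1-p^{-k})\geq\eta$ of these products have, for each $i<x$, some $j>i$ with $b_{i}b_{j}\notin U_{i+1}$. For them, downward induction gives $U_{i-1}^{2}=U_{i}$ for all $i$, so there is no other solvable flag. Hence $\sigma_{x}\geq\eta$.

Now let $x\geq 1$. For a given product, sum $(-1)^{k}p^{\binom{k}{2}}$ over all solvable subalgebras $I\geq U^{2}$, where $k$ is the codimension of $I$. If $U$ is not solvable, the sum is empty. Otherwise it runs over all subspaces of $U/U^{2}\neq 0$, and it vanishes by the Gaussian binomial theorem. Summing over all products gives
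$$\sum_{k=0}^{x}(-1)^{k}p^{\binom{k}{2}}\frac{[x]!}{[k]!\,[x-k]!}\,p^{(x-k)\left(\binom{x}{2}-\binom{x-k}{2}\right)}N_{x-k}=0.$$
Division by $[x]!\,p^{q(x)}$ yields the recurrence. Finally $[k]!\geq p^{\binom{k}{2}}$ and $\varepsilon(x,k)\geq(k-1)(x-1)$, so $|\sigma_{x}-\sigma_{x-1}|\leq 2p^{1-x}$. $\Box$

The next lemma says that stabilisers are usually trivial, even when part of $\beta$ is prescribed. In it $U$ and $W_{1}$ are arbitrary subspaces of $V$ and $W$.

\begin{lemm}\label{rigid}
Let $d=\dim V$ be large, and suppose that $\dim V/U\geq d/2$ and $\dim W_{1}\geq d/3$. Let ${\mathcal Z}=\{\beta\in\Alt(V,W_{1}):\beta(U,U)=0\}$, and let $A\leq P$ leave $W_{1}$ invariant. Then the average order of the stabiliser $A_{\beta}$, as $\beta$ runs through any coset of ${\mathcal Z}$ in $\Alt(V,W)$, is at most $1+p^{-cd^{2}}$.
\end{lemm}

\pf An element $g\in A$ fixes a proportion at most $p^{-\rho(g)}$ of the coset, where $\rho(g)$ is the rank on ${\mathcal Z}$ of the linear map
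$$\beta\mapsto\beta(g\,\cdot\,,g\,\cdot\,)-g\circ\beta.$$
If $g$ is a scalar $\lambda\neq 1$, this map is multiplication by $\lambda^{2}-\lambda$, and $\rho(g)=\dim{\mathcal Z}\geq cd^{3}$.

Otherwise let $\nu\geq 1$ be the least rank of $g-\lambda$ for $\lambda\in\F_{p}$. At most $p^{2d\nu+1}$ elements $g$ have a given value of $\nu$. It therefore suffices to show that $\rho(g)\geq\nu d^{2}/120$.

Take a maximal family $f_{1},\ldots,f_{l}\in V^{*}$ such that $f_{1},g^{*}f_{1},\ldots,f_{l},g^{*}f_{l}$ are linearly independent. Let $Y$ be the span of these $2l$ vectors and write $V^{*}=Y\oplus Y'$. By maximality, $g^{*}f\in\langle f\rangle+Y$ for all $f\in Y'$. Hence $(g^{*}-\lambda)Y'\leq Y$ for a single scalar $\lambda$, and so $\nu\leq 4l$.

Now keep only the first $k=\lceil\nu/8\rceil$ pairs $f_{i},g^{*}f_{i}$, and let $Y_{0}$ be their span. The annihilator of $U$ has a subspace $C$ with $g^{*}C\cap Y_{0}=0$ and $\dim C\geq d/2-2k\geq d/5$.

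Extend scalars to $\overline{\F}_{p}$ and triangularise $g$ on $W_{1}$. The linear map above becomes block triangular. Each of its $\dim W_{1}$ diagonal blocks has the form $\omega\mapsto g^{*}\omega-\mu\omega$, defined on the alternating forms that vanish on $U$. Among these are the forms $\omega=\sum_{i\leq k}f_{i}\wedge h_{i}$ with $h_{i}\in C$. Suppose that $g^{*}\omega=\mu\omega$ for such a form. Then $\sum g^{*}f_{i}\wedge g^{*}h_{i}=0$ in the exterior square of $V^{*}/\langle f_{1},\ldots,f_{k}\rangle$. In this quotient the $g^{*}f_{i}$ together with a basis of $g^{*}C$ are independent, so all $h_{i}=0$. Each block thus has rank at least $kd/5\geq\nu d/40$, and the claim follows. $\Box$

We return to the decomposition $V=K\oplus U$ of Section 2. Let $\X$ be the set of all $\beta\in\Alt(V,W)$ for which the complement $U$ is solvable. Then
\begin{equation}\label{size}
|\X|=N_{x}\,p^{x\Delta}=\sigma_{x}\,[x]!\,p^{x\binom{d}{2}-\binom{x+1}{3}}.
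\end{equation}
Let $\kappa(\beta)$ be the number of complements that are solvable with respect to $\beta$.

\begin{prop}\label{compl}
Let $x$ be large and $1.39x\leq y\leq 1.43x$. Then $\kappa(\beta)\geq p^{y-x+1}$ for all $\beta\in\X$, and equality holds for all but a proportion $O(p^{-cx})$ of $\X$.
\end{prop}

\pf Identify $W$ with $U$, and for $f\in U^{*}$ let $\omega_{f}$ be the alternating form $f\circ\beta$ on $V$. For a linear map $\phi:U\to K$ and $X\leq U$, put $X^{\phi}=\{u+\phi(u):u\in X\}$. The complements are the spaces $U^{\phi}$. Such a complement is solvable if and only if $U^{*}$ has a basis $f_{1}',\ldots,f_{x}'$ such that
\begin{equation}\label{flag}
\omega_{f_{i+1}'}\ \mbox{ vanishes on }\ (U_{i}')^{\phi}\quad\mbox{for }0\leq i<x,
\end{equation}
where $U_{i}'=\ker f_{1}'\cap\cdots\cap\ker f_{i}'$ and $U_{0}'=U$.

Let $\beta\in\X$, and let $f_{1},\ldots,f_{x}$ be such a basis for $\phi=0$, with flag $U_{0}>\cdots>U_{x}$. Call $U^{\phi}$ {\it special} if $\phi(U_{1})=0$ and $\omega_{f_{1}}$ vanishes on $U^{\phi}$. The square of a special complement lies in the solvable algebra $U_{1}$, so special complements are solvable. They correspond to the elements of the kernel of the map
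$$K\to U_{1}^{*},\qquad v\mapsto\omega_{f_{1}}(v,\cdot\,).$$
There are thus at least $p^{y-x+1}$ of them, and exactly this many if the map is onto.

For the second claim, fix the basis $f_{1},\ldots,f_{x}$ and let $L$ be the space of all $\beta$ for which its flag is solvable. The function $\kappa$ is invariant under $\GL(U)$, the set $\X$ is the union of $[x]!$ translates of $L$, and $|\X|\geq\frac{1}{2}[x]!\,|L|$ by Lemma \ref{alg}. So it suffices to treat a uniformly random $\beta\in L$. The map $K\to U_{1}^{*}$ is then uniformly random, and it fails to be onto with probability at most $p^{x-1-y}$. It remains to show that, with probability $1-O(p^{-cx})$, every solvable complement is special.

We use the following observation. Let $\omega$ be uniform among the alternating forms with a given restriction to a subspace $Y$. Let $X$ be a subspace of dimension $a$ in which $X\cap Y$ has codimension $s$. Then
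\begin{equation}\label{prob}
\Pr(\omega\mbox{ vanishes on }X)\leq p^{-\left(\binom{a}{2}-\binom{a-s}{2}\right)}\leq p^{-s(a-1)/2}.
\end{equation}

Let $F_{j}=\langle f_{1},\ldots,f_{j}\rangle$. We first show that the following statements hold with probability $1-O(p^{-cx})$.
\begin{itemize}
\item[(i)] If $\omega_{f}$ vanishes on a subspace of codimension $31$ in $U$, then $f\in F_{200}$.
\item[(ii)] If $\omega_{f}$ vanishes on $\ker f$, then $f\in F_{1}$.
\end{itemize}
For $f\in F_{j}\setminus F_{j-1}$, the form $\omega_{f}$ is uniform among those that vanish on $U_{j-1}$. By (\ref{prob}), statement (i) fails with probability at most
$$\sum_{j>200}p^{\,j+31x-(j-32)(x-32)/2}\leq p^{-x}.$$
Given (i), we need only consider $f\in F_{200}\setminus F_{1}$ in (ii). For such an $f$ we have $\ker f\not\leq U_{1}$, so $\omega_{f}$ vanishes on $\ker f$ with probability at most $p^{-(x-2)}$. This proves the claim.

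Both statements depend only on the restriction of $\beta$ to $U\times U$. We now condition on a restriction that satisfies them. For independent $f_{1}',f_{2}',\ldots$, the forms $\omega_{f_{i}'}$ are then independent, and each is uniform among the forms with a given restriction to $U$.

Consider $\phi\neq 0$ and a basis satisfying (\ref{flag}). Let $s_{i}$ be the rank of $\phi$ on $U_{i}'$, and put $s=s_{0}$. Then $s_{i}\geq s-i$, and $(U_{i}')^{\phi}\cap U$ has codimension $s_{i}$ in $(U_{i}')^{\phi}$. There are three cases.

{\it Case 1}. ($s\geq 30$). There are at most $p^{s(x+y)+10x}$ choices for $\phi$ and $f_{1}',\ldots,f_{10}'$. For each of them, (\ref{prob}) shows that the first ten conditions in (\ref{flag}) hold with probability at most $p^{-5(s-9)(x-10)}$. For large $x$,
$$s(x+y)+10x-5(s-9)(x-10)\leq(54.1-2.47s)x\leq-sx/2.$$
So this case occurs with probability $O(p^{-x})$.

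{\it Case 2}. ($s<30$ and $s_{1}\geq 1$). The forms attached to $f_{1}',f_{2}',f_{3}'$ vanish on $U_{2}'\cap\ker\phi$, which has codimension at most $31$ in $U$. By (i) there are at most $p^{600}$ choices for these three functionals.

Fix them, and fix $s_{0},\ldots,s_{3}$. To specify $\phi$, choose a basis of its image that begins with a basis of $\phi(U_{3}')$, then the restriction of $\phi$ to $U_{3}'$, and then the images of three further vectors. This gives at most $p^{sy+s_{3}x+3s}$ choices. By the first inequality in (\ref{prob}), the first three conditions in (\ref{flag}) hold with probability at most $p^{-(s_{0}+s_{1}+s_{2})x+O(1)}$. Now $s_{3}\leq s_{2}$ and $s_{1}\geq\max(1,s-1)\geq s/2$. The total probability is therefore at most
$$\sum_{s=1}^{29}p^{\,sy-1.5sx+O(1)}\leq p^{-0.07x+O(1)}.$$

{\it Case 3}. ($s_{1}=0$). Here $\ker f_{1}'=\ker\phi\leq U^{\phi}$, so $\omega_{f_{1}'}$ vanishes on $\ker f_{1}'$. By (ii), $f_{1}'$ is a multiple of $f_{1}$. Hence $U^{\phi}$ is special. $\Box$

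\section{Growth}

Let $\theta=1-1/\sqrt{2}$. The function $\psi(\xi)=\xi(1-\xi)^{2}/2-\xi^{3}/6$ has a unique maximum on $[0,1/2]$. It is attained at $\theta$, and $\psi(\theta)=\alpha$. We have
\begin{equation}\label{expand}
\log_{p}T(x,n-2x)=n^{3}\psi(x/n)-\tfrac{1}{2}xn-(n-2x)^{2}+O(n).
\end{equation}
The left hand side is a cubic in $x$. Its second derivative is at most $-n+O(1)$ on $[0,n/2]$, and its first derivative at $\theta n$ is $O(n)$. Consequently the sum
$$\Sigma(n)=\sum_{0\leq x\leq n/2}T(x,n-2x)$$
is given, up to a relative error $O(p^{-cn})$, by two consecutive terms with $x=\theta n+O(1)$. Moreover $\log_{p}\Sigma(n)=\alpha n^{3}-\gamma n^{2}+O(n)$, where
$$\gamma=\frac{\theta}{2}+(1-2\theta)^{2}=\frac{14-9\sqrt{2}}{4}.$$

\begin{theo}\label{growth}
The number of powerfully solvable groups of order $p^{n}$ is
$$S(n)=\bigl(1+O(p^{-cn})\bigr)\,\frac{\sigma}{\eta}\,\Sigma(n)=p^{\alpha n^{3}-\gamma n^{2}+O(n)}.$$
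All but a proportion $O(p^{-cn^{2}})$ of them have exponent $p^{2}$.
\end{theo}

\pf Let $n$ be large. There are at most $2^{n}$ types of order $p^{n}$. Fix one, with the notation of Section 2, and let $M$ be the number of powerfully solvable groups of this type. By Lemmas \ref{crit} and \ref{pres}(b), each of them gives some $\beta\in\X\cap\Y$. As $|\X\cap\Y|=p^{-z\Delta}|\X|$, we get
\begin{equation}\label{crude}
M\leq p^{t\binom{x}{2}}|\X|.
\end{equation}
Call the type {\it central} if $|x-\theta n|\leq n/1000$ and $t\leq n/1000$. For a central type we have $1.39x\leq y\leq 1.43x$, $y\geq d/2$ and $x-z\geq d/3$. Thus Lemma \ref{rigid} and Proposition \ref{compl} apply.

{\it Case 1}. (The type is not central). Since $n-x=d+t$ and $d\geq x$, we have $xd^{2}\leq x(n-x)^{2}-2tx^{2}$. From (\ref{size}) and (\ref{crude}) we obtain
$$\log_{p}M\leq\frac{xd^{2}}{2}-\frac{x^{3}}{6}+\frac{tx^{2}}{2}+O(n^{2})\leq n^{3}\psi(x/n)-\frac{tx^{2}}{2}+O(n^{2}).$$
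On the compact set $\xi,\tau\geq 0$, $2\xi+\tau\leq 1$, the function $\psi(\xi)-\tau\xi^{2}/2$ reaches $\alpha$ only at $(\theta,0)$. So these types contribute at most $p^{(\alpha-c)n^{3}}$ in total. By (\ref{expand}), the same bound holds for the terms of $\Sigma(n)$ with $|x-\theta n|>n/1000$.

{\it Case 2}. (The type is central and $t=0$). By Lemmas \ref{crit} and \ref{pres}(a), $M$ is the number of $P$-orbits that meet $\X$. For $g\in P$, we have $g\beta\in\X$ if and only if $g^{-1}U$ is solvable with respect to $\beta$. The stabiliser of $U$ in $P$ is $\GL(K)\times\GL(U)$. Hence the orbit of $\beta$ meets $\X$ in $\kappa(\beta)|\GL(K)||\GL(U)|/|P_{\beta}|$ points, and
\begin{equation}\label{orbits}
M=\frac{1}{|\GL(K)||\GL(U)|}\sum_{\beta\in\X}\frac{|P_{\beta}|}{\kappa(\beta)}.
\end{equation}
Here $W_{1}=W$, and $\X$ is a union of cosets of ${\mathcal Z}$. Lemma \ref{rigid} gives $\sum_{\beta\in\X}(|P_{\beta}|-1)\leq p^{-cn^{2}}|\X|$. By Proposition \ref{compl}, the sum in (\ref{orbits}) is therefore
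$$\bigl(1+O(p^{-cn})\bigr)\,|\X|\,p^{-(y-x+1)}.$$
Now $|\GL(U)|=(p-1)^{x}[x]!\,p^{\binom{x}{2}}$ and $|\GL(K)|=(1+O(p^{-y}))\,\eta\,p^{y^{2}}$. With (\ref{size}) and Lemma \ref{alg} this gives
$$M=\bigl(1+O(p^{-cn})\bigr)\,\frac{\sigma}{\eta}\,T(x,y).$$

{\it Case 3}. (The type is central and $t\geq 1$). The subgroup $\GL(K)\leq R$ acts on $\X\cap\Y$, which is a union of cosets of ${\mathcal Z}$. By Lemma \ref{rigid} it has at most $2|\X\cap\Y|/|\GL(K)|$ orbits there. By Lemma \ref{pres}(b), every group that we are counting gives all the points of one of these orbits. Thus
$$M\leq\frac{2p^{t\binom{x}{2}}|\X|}{|\GL(K)|}\leq T(x,y)\,p^{x^{2}+tx^{2}/2+O(n)}.$$
On the other hand $T(x,y+t)$ is a term of $\Sigma(n)$, and $E(x,y+t)-E(x,y)\geq txd-O(tn)$. As $d\geq 2.39x$ and $t\geq 1$, it follows that
$$M\leq\Sigma(n)\,p^{-0.89tx^{2}+O(tn)}\leq p^{-cn^{2}}\Sigma(n).$$

Summing over all types proves the theorem. $\Box$

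A non-trivial group in ${\mathcal P}$ is {\it powerfully simple} if its algebra $V$ is simple, that is, has no proper non-zero ideal \cite[Section 6]{HT}. Here the one-dimensional algebra counts as simple, and corresponds to $C_{p^{2}}$. In \cite{HT} the powerfully simple groups of rank $3$ are classified, and the growth of ${\mathcal P}$ is found to be $p^{n^{3}/16+o(n^{3})}$. Lemma \ref{rigid} sharpens this too.

\begin{prop}
The number of groups of rank $d$ in ${\mathcal P}$ and the number of powerfully simple groups of rank $d$ are both $(1+O(p^{-cd^{2}}))\,p^{d\binom{d}{2}}/|\GL_{d}(p)|$.
\end{prop}

\pf A given subspace of dimension $k$ is an ideal for a proportion at most $p^{-k(d-k)(d-1)/2}$ of all products, and there are at most $2p^{k(d-k)}$ such subspaces. So all but a proportion $O(p^{-cd^{2}})$ of the $p^{d\binom{d}{2}}$ products are simple. Now apply Lemma \ref{pres}(a), and Lemma \ref{rigid} with $K=U=0$ and $W_{1}=V$. $\Box$

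\section{Powerful composition series}

Let $G$ be any powerful group. If $G^{p}\leq H'\leq H\leq G$ have images $X'\leq X$ in $V$, then $H^{p}/G^{p^{2}}=\pi(X)$. Also $H'$ is powerfully embedded in $H$ if and only if $\beta(X',X)\leq\pi(X')$.

{\bf Definition}. A {\it powerful composition series} of $G$ is a chain
$$G=H_{0}>H_{1}>\cdots>H_{m}=G^{p}$$
in which each term is powerfully embedded in the previous one, and which has no proper refinement with this property. The power and commutator maps from $H_{i}/H_{i+1}$ to $H_{i}^{p}/H_{i+1}^{p}$ determine, by Lemma \ref{pres}(a), a powerful group of exponent at most $p^{2}$. We call these groups the {\it factors} of the series. We say that $G$ has the {\it Jordan-H\"older property} if all its powerful composition series have the same factors, up to order and isomorphism.

For $G\in{\mathcal P}$ these chains correspond to the composition series of the algebra $V$, and the factors are the powerful composition factors of \cite{HT}. The composition factors of an alternating algebra are well defined by \cite[Theorem 6.8]{HT}. We identify each of them with the corresponding powerfully simple group.

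\begin{lemm}\label{factors}
Let $U$ be a complement. Then $G$ has a powerful composition series whose factors are $y$ copies of $C_{p}$ together with the composition factors of the algebra $U$. The factors of every powerful composition series arise in this way from some complement.
\end{lemm}

\pf For the first claim, descend from $V$ to $U$ by hyperplanes and continue with a composition series of $U$.

For the second, let $X>Y$ be the images in $V$ of two consecutive terms. A subspace $Z$ between them can be inserted if and only if $\beta(X,Z)\leq\pi(Z)$, and we know that $\beta(X,X)\leq\pi(X)$. Suppose that the map $X/Y\to\pi(X)/\pi(Y)$ is not injective. Then some hyperplane $Z\geq Y$ of $X$ has $\pi(Z)=\pi(X)$. This forces $Z=Y$, and the factor is $C_{p}$. Otherwise $X/Y$ is an alternating algebra, and it is simple because nothing can be inserted.

Now take a complement $U$ adapted to the series. Its intersections with the terms form, after we delete repetitions, a composition series of $U$ with these simple algebras as factors. Comparing dimensions shows that $C_{p}$ occurs $y$ times. $\Box$

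In particular, by Lemma \ref{crit}, $G$ is powerfully solvable if and only if some powerful composition series has only cyclic factors. We next construct the groups that limit the Jordan-H\"older theorem.

\begin{prop}\label{example}
Let $2\leq j\leq 3$ and $j\leq k\leq j+1$. There is a powerful group with a basis of orders $p,p^{2},p^{j},p^{k}$ that does not have the Jordan-H\"older property.
\end{prop}

\pf Let $\Gamma$ be the kernel of $\mathrm{SL}_{2}(\Z_{p})\to\mathrm{SL}_{2}(\F_{p})$. This is a powerful pro-$p$ group, and each of its elements is uniquely a product of $p$-adic powers of
$$f=\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad h=\begin{pmatrix}1+p&0\\0&(1+p)^{-1}\end{pmatrix},\qquad e=\begin{pmatrix}1&p\\0&1\end{pmatrix},$$
in this order. If $a,b,l\geq 0$ satisfy $|a-b|\leq 1$ and $|b-l|\leq 1$, then
$$J=\begin{pmatrix}p^{b+1}\Z_{p}&p^{a+1}\Z_{p}\\p^{l+1}\Z_{p}&p^{b+1}\Z_{p}\end{pmatrix}$$
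is an ideal of the ring $\Z_{p}+pM_{2}(\Z_{p})$. The image $\Gamma(a,b,l)$ of $\Gamma$ modulo $J$ is a powerful group of order $p^{a+b+l}$, in which $e,h,f$ have orders $p^{a},p^{b},p^{l}$. Let $H=\Gamma(2,j,k)$. It maps onto
$$Q=\Gamma(0,1,2)=\langle h,f:\ h^{p}=f^{p^{2}}=1,\ hfh^{-1}=f^{1-2p}\rangle.$$

Let $M=\Omega_{1}(H)=\langle e^{p},h^{p^{j-1}},f^{p^{k-1}}\rangle$. Multiplying matrices shows that $e$ and $h$ centralise these three generators. So $M$ is elementary abelian of order $p^{3}$, and we write it additively. The element $f$ acts on $M$ as $1+D$ with $D^{3}=0$. Thus $D^{p}=0$, and $H$ acts on $M$ through $Q$.

Let $v=e^{p}\in M$. We claim that there is a cocycle $\delta:Q\to M$, satisfying $\delta(gg')=\delta(g)+g\delta(g')$, with
$$\delta(f)=v,\qquad\delta(h)=2D^{p-2}v.$$
We have to check the three relations of $Q$. These values give $\delta(h^{p})=0$ and $\delta(f^{p})=D^{p-1}v$. The last element is fixed by $f$, so $\delta(f^{p^{2}})=0$. Finally
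$$\delta(hfh^{-1})=v-D\delta(h)=v-2D^{p-1}v=\delta(f^{1-2p}).$$

Regard $\delta$ as a cocycle on $H$, so that $\delta(e)=0$. It vanishes on $M$. Indeed, $M$ has trivial image in $Q$ unless $k=2$, and in that case $D=0$ and $\delta(f^{p})=0$. Hence $g\mapsto\delta(g)g$ is an automorphism of $H$ of order $p$.

Let $G=H\rtimes\langle w\rangle$, where $w$ has order $p$ and induces this automorphism. Then $[G,G]\leq H^{p}$, so $G$ is powerful with basis $w,e,h,f$. Notice that $\delta(h)\in[H^{p},H]\leq G^{p^{2}}$. Using the same letters for the images in $V$, we get
$$\beta(h,e)=2\pi(e),\qquad\beta(h,f)=-2\pi(f),\qquad\beta(e,f)=\pi(h),$$
$$\beta(w,f)=\pi(e),\qquad\beta(w,e)=\beta(w,h)=0.$$

The complement $\langle e,h,f\rangle$ is the Lie algebra $\mathfrak{sl}_{2}(\F_{p})$. With $e'=e+w$, the complement $\langle e',h,f\rangle$ has the products
$$he'=2e',\qquad hf=-2f,\qquad e'f=h+e'.$$
Both algebras have dimension $3$ and equal their squares, so both are simple \cite[Proposition 7.3]{HT}. Right multiplication by $f$ has trace $1$ in the second, whereas every multiplication in $\mathfrak{sl}_{2}(\F_{p})$ has trace $0$. So they are not isomorphic, and Lemma \ref{factors} finishes the proof. $\Box$

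\begin{theo}\label{JH}
Fix a type $(1^{m_{1}},2^{m_{2}},\ldots)$, let $r\geq 1$ be least with $m_{r+1}=0$, and put $\ell=m_{2}+\cdots+m_{r}$. Every powerful $p$-group of this type has the Jordan-H\"older property if and only if $m_{1}=0$ or $\ell\leq 2$.
\end{theo}

\pf If $m_{1}=0$, then $V$ is the only complement and Lemma \ref{factors} applies.

Suppose that $\ell\leq 2$. As $V_{r}=V_{r+1}$, formula (\ref{filt}) gives $\beta(V_{r},V)\leq\pi(V_{r})$. Since $K\leq V_{r}$, it follows that for each complement $U$ the space $U\cap V_{r}$ is an ideal of dimension $\ell$. The quotient is the algebra induced by $\beta$ on $V/V_{r}$, which does not depend on $U$. An alternating algebra of dimension at most $2$ has only one-dimensional composition factors. So all complements have the same composition factors, and Lemma \ref{factors} applies again.

Finally suppose that $m_{1}\geq 1$ and $\ell\geq 3$. The three smallest entries of the type that exceed $1$ are then $2,j,k$, with $j$ and $k$ as in Proposition \ref{example}. Take the direct product of the group constructed there with an abelian group, chosen so that the product has the given type. The two series found there extend to series of the product, with only cyclic factors added. Their non-cyclic factors still differ. $\Box$

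Thus the theorem of \cite{HT} extends to all groups with no basis element of order $p$, and to all groups with none of order $p^{2}$. Among powerfully solvable groups, however, failure is the rule.

\begin{coro}
All but a proportion $O(p^{-cn})$ of the powerfully solvable groups of order $p^{n}$ have both a powerful composition series with only cyclic factors and one with a non-cyclic factor.
\end{coro}

\pf By the proof of Theorem \ref{growth}, we need only consider central types with $t=0$. By Lemma \ref{rigid} and Proposition \ref{compl}, the terms of (\ref{orbits}) with $\kappa(\beta)\neq p^{y-x+1}$ make up a proportion $O(p^{-cn})$ of the sum. In each of the remaining groups, exactly $p^{y-x+1}$ of the $p^{xy}$ complements are solvable. So there is both a solvable and a non-solvable complement, and the result follows from Lemma \ref{factors}. $\Box$

\end{document}
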